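\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{FACTS}

\title{Lefschetz properties of quadratic complete intersections\\ with partial symmetry or none}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an Artinian complete intersection of $n$ quadrics in characteristic zero, and let $\ell$ be a general linear form. We prove that $A$ has the strong Lefschetz property if its generators are permuted by $S_{n-3}$. If they are permuted by $S_{n-r}$, then $\ell^{j-i}:A_i\to A_j$ has maximal rank whenever $|i+j-n|\ge 0.585\,r$. With no group action, $\ell$ is injective on $A_k$ for all $k\le 0.227\,n$. For complete intersections of arbitrary degrees we also obtain a range that grows linearly with $n$, and we show that $\ell$ has at most twice the conjectured number of Jordan blocks.
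\end{abstract}

\section{Introduction}
Every standard graded Artinian complete intersection
\[A=K[x_1,\dots,x_n]/(f_1,\dots,f_n)\]
over a field of characteristic zero is expected to have the strong Lefschetz property (SLP). Even the weak Lefschetz property (WLP) is open. The monomial case is a theorem of Stanley \cite{St} and Watanabe \cite{Wa}. Harima, Wachi and Watanabe \cite{HWW} proved the SLP when the $f_i$ are quadrics which the symmetric group $S_n$ permutes as it permutes the variables. Such sequences depend on four parameters.

Much less is known without a group action. The WLP holds for $n=3$ \cite{HMNW}. For quadrics, Migliore and Nagel \cite{MN} showed that a general linear form $\ell$ is injective on $A_1$. For five quadrics, Alzati and Re \cite{AR} proved the WLP, and Bricalli, Favale and Pirola \cite{BFP} proved the SLP. For six quadrics the SLP is known in degree one \cite{BF}. For forms of degree $d$ in many variables, the best result we know is that of Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN}: the map $\ell:A_{t-1}\to A_t$ is injective for $t\le(3d-1)/2$. (See \cite{BM,Ku} for earlier ranges.) This range does not grow with $n$, and for quadrics it stops at $A_1\to A_2$.

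In this paper we first weaken the symmetry in \cite{HWW} and then drop it. For quadrics permuted by $S_{n-r}$ we prove the SLP if $r\le3$ and the WLP if $r=4$. For every $r$ we bound the failure of the SLP by a quantity that depends only on $r$. For an arbitrary quadratic complete intersection we prove that $\ell^j$ is injective on $A_k$ as soon as
\[\binom nk<2^{\,n-k-j+1}.\]
In particular $\ell$ is injective on $A_k$ for $k\le0.227\,n$. It also follows that six quadrics always give the WLP, and that Beauville's question on hyperplane sections has a positive answer for cubics, the case left open in \cite{BMMN}. For arbitrary degrees $d_i\ge2$ we obtain injectivity for $k\le0.11\,n$, and we determine $\dim A/\ell^jA$ up to a factor of two.

We do not prove the conjecture, even for quadrics. It predicts injectivity for all $k<n/2$, and Remark~\ref{gap} describes what is missing.

The method is as follows. For a general $\ell$, the Jordan strings passing through degree $u$ index a basis of a quotient \emph{algebra} of $A/\ell A$, whose length is $\dim A_u$. If a string starts too late, this algebra is nonzero in a high degree. A quotient of a complete intersection with that property has to be long, and comparing the two estimates gives the results. For quadrics the lower bound on the length is a case of the Eisenbud--Green--Harris conjecture, of which a proof is given in the recent preprint \cite{OAI}. The idea of using commuting linear forms with coefficients in a division algebra comes from there. In the Appendix we give a short direct proof of the bounds that we need, so none of our theorems depends on that preprint.

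Our main results are Theorems~\ref{main1} and~\ref{main2} in \S4 and Theorem~\ref{main3} in \S5.

\section{Definitions}
Throughout, $K$ has characteristic zero, $R=K[x_1,\dots,x_n]$ has the standard grading, and $A$ is a graded Artinian quotient of $R$. We write $h_i=\dim_KA_i$. We call $A$ a \textbf{complete intersection of type} $(d_1,\dots,d_n)$ if it is defined by a regular sequence of forms of these degrees, and \textbf{quadratic} if all $d_i$ equal $2$. A complete intersection is Gorenstein of socle degree $c=\sum(d_i-1)$, and its Hilbert series is $\prod(1+T+\dots+T^{d_i-1})$. By duality, a map $\ell^{j-i}:A_i\to A_j$ is then injective if and only if $\ell^{j-i}:A_{c-j}\to A_{c-i}$ is surjective.

\begin{definition}
A linear form $\ell$ is \textbf{general} for $A$ if, for all $i\le j$, the rank of $\ell^{j-i}:A_i\to A_j$ is at least the corresponding rank for any other linear form. A complete intersection has the \textbf{WLP} if for some $\ell$ all maps $\ell:A_i\to A_{i+1}$ have maximal rank. It has the \textbf{SLP} if for some $\ell$ all maps $\ell^{c-2i}:A_i\to A_{c-i}$ with $i\le c/2$ are bijective.
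\end{definition}

The general forms make up a nonempty Zariski open set, and their ranks do not change when $K$ is enlarged. We therefore assume that $K$ is algebraically closed.

\begin{definition}
Given $\ell$, fix a homogeneous Jordan basis of $A$ for multiplication by $\ell$. It is a disjoint union of \textbf{strings} $v,\ell v,\dots,\ell^{t-s}v$, where $\deg v=s$ and $\ell^{t-s+1}v=0$. Such a string has \textbf{type} $[s,t]$ and \textbf{generator} $v$. It \textbf{passes through} the degrees $u$ with $s\le u\le t$.
\end{definition}

The rank of $\ell^{j-i}:A_i\to A_j$ is the number of strings passing through both $i$ and $j$. Hence the multiset of types is the same for all general forms.

\begin{definition}
For a complete intersection $A$, let $\delta(A,\ell)$ be the maximum of $s+t-c$ over the strings of $\ell$. The \textbf{defect} of $A$ is $\delta(A)=\min_\ell\delta(A,\ell)$.
\end{definition}

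By duality the multiset of types is stable under $[s,t]\mapsto[c-t,c-s]$, so $\delta(A)\ge0$.

\begin{lemma}\label{defect}
Let $A$ be a complete intersection, $\ell$ a linear form and $\delta\ge0$ an integer. The following are equivalent.
\begin{enumerate}
\item[(a)] $\delta(A,\ell)\le\delta$.
\item[(b)] $\ell^{j-i}:A_i\to A_j$ is surjective whenever $i\le j$ and $i+j\ge c+\delta$.
\item[(c)] $\ell^{j-i}:A_i\to A_j$ is injective whenever $i\le j$ and $i+j\le c-\delta$.
\end{enumerate}
In particular $\delta(A)$ is attained by a general form, and $\delta(A)=0$ is equivalent to the SLP. If every string of $\ell$ has $s\le c/2$, then $A$ has the WLP.
\end{lemma}

\begin{proof}
The map $A_i\to A_j$ fails to be surjective exactly when some string has $i<s\le j\le t$, and then $s+t>i+j$. Conversely, a string of type $[s,t]$ shows that $A_{s-1}\to A_t$ is not surjective. Thus (a) and (b) are equivalent, and (c) is dual to (b). Under the last hypothesis, $\ell:A_k\to A_{k+1}$ is surjective for $k+1>c/2$, and by duality injective for $k<c/2$.
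\end{proof}

\section{The strings of a general linear form}
We first list the known results that will be used.

\begin{fact}\label{facts}\
\begin{enumerate}
\item\label{CG} (Clebsch--Gordan; see \cite[Chapter~3]{HMMNWW}.) Under $\ell\otimes1+1\otimes\ell'$, the tensor product of strings of types $[s,t]$ and $[s',t']$ splits into strings of types $[s+s'+i,\,t+t'-i]$, where $0\le i\le\min(t-s,t'-s')$. Consequently $\delta(A\otimes A')=\delta(A)+\delta(A')$.
\item\label{GN} (Gordan--Noether \cite{GN}; see \cite{BFP} for this form.) If $A$ is Gorenstein of socle degree $c\ge2$ and $h_1\le4$, then $\ell^{c-2}:A_1\to A_{c-1}$ is bijective for general $\ell$.
\item\label{five} (\cite{BFP}.) A quadratic complete intersection in five variables has the SLP.
\item\label{NM} (Normalized matching for products of chains \cite{An,Ha}.) If $A=R/(x_1^{d_1},\dots,x_n^{d_n})$ and $J\subset A$ is a monomial ideal, then $\dim J_i/h_i$ is nondecreasing for $0\le i\le c$.
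\end{enumerate}
\end{fact}

The next lemma is obtained by differentiating with respect to $\ell$. Arguments of this kind are classical; compare \cite{HU,AR,BFP}.

\begin{lemma}\label{key}
Let $\ell$ be general for $A$, let $w$ be a basis vector in a string of type $[s,t]$, and let $x$ be any linear form. Then $xw$ is a linear combination of basis vectors from strings of types $[s',t']$ with
\[s'\le s+1,\qquad t'\le t+1,\qquad s'+t'\le s+t+1.\]
\end{lemma}

\begin{proof}
Since $x$ commutes with $\ell$, we may assume that $w$ is the generator $v$ of its string. Put $a=t-s+1$. The element $xv$ has degree $s+1$ and is killed by $\ell^a$. This gives the first two inequalities. It remains to show that no generator of type $[s+1,t+1]$ occurs in $xv$.

Consider $(\ell+\tau x)^a:A_s\to A_{s+a}$ as a matrix over $K[[\tau]]$. As $\ell$ is general, the rank of this matrix does not drop at $\tau=0$. So its Smith normal form has only ones and zeros, and $v$ lifts to an element $v+\tau v'+\cdots$ of its kernel. The coefficient of $\tau$ gives
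\[\ell^{a-1}(a\,xv+\ell v')=0.\]
A generator of type $[s+1,t+1]$ is not killed by $\ell^{a-1}$, so it does not occur in $a\,xv+\ell v'$. No generator occurs in $\ell v'$. Since $a\ne0$ in $K$, the claim follows.
\end{proof}

\begin{proposition}\label{ideals}
Let $\ell$ be general for $A$.
\begin{enumerate}
\item[(1)] For each $u$ there is a graded quotient algebra $Q^{(u)}$ of $A/\ell A$ having as a basis the generators of the strings that pass through $u$. In particular $\dim Q^{(u)}=h_u$.
\item[(2)] For an integer $q$, let $J^{(q)}$ be spanned by the basis vectors $w$ with $s+t-\deg w\le q$, where $[s,t]$ is the type of the string of $w$. Then $J^{(q)}$ is an ideal of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\mathfrak b$ be spanned by all the other basis vectors. It is the sum of the ideal $\ell A+A_{>u}$ and the span of the generators of types $[s,t]$ with $t<u$. Let $v$ be such a generator and $x$ a linear form. A generator occurring in $xv$ has type $[s+1,t']$, and $t'\le t<u$ by Lemma~\ref{key}. Hence $xv\in\mathfrak b$. So $\mathfrak b$ is an ideal, and we put $Q^{(u)}=A/\mathfrak b$.

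(2) Multiplication by a linear form raises the degree by one, and by Lemma~\ref{key} it raises $s+t$ by at most one.
\end{proof}

We shall combine this with the following lower bounds, which are proved in the Appendix.

\begin{proposition}\label{quot}
Let $A$ be a complete intersection, $J\subset A$ a homogeneous ideal, and $Q=A/J$.
\begin{enumerate}
\item[(1)] The ratio $\dim J_i/h_i$ is nondecreasing for $0\le i\le c$.
\item[(2)] If $A$ is quadratic and $Q_s\neq0$, then $\dim Q\ge2^s$.
\end{enumerate}
\end{proposition}

\section{Main results}
Both theorems of this section rest on one inequality. It may be viewed as an analogue, for ideals containing a regular sequence of quadrics, of the vanishing statement in Green's hyperplane restriction theorem \cite{Gr}.

\begin{proposition}\label{ineq}
Let $\ell$ be general for $A$, and suppose that $A/\ell A$ is a quotient of a quadratic complete intersection. If a string of type $[s,t]$ passes through $u$, then $2^s\le h_u$.
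\end{proposition}

\begin{proof}
The algebra $Q^{(u)}$ has dimension $h_u$ and is nonzero in degree $s$. Apply Proposition~\ref{quot}\,(2).
\end{proof}

\begin{example}
Equality can occur. The algebra $K[x,y]/(x,y)^2$ has strings of types $[0,1]$ and $[1,1]$. Its $s$-th tensor power has a string of type $[s,s]$, and $h_s=2^s$.
\end{example}

\begin{theorem}\label{main1}
Let $A$ be any quadratic complete intersection in $n$ variables, and let $\ell$ be general. If $0\le k\le n$, $j\ge1$ and $\binom nk<2^{\,n-k-j+1}$, then $\ell^j:A_k\to A_{k+j}$ is injective.
\end{theorem}

\begin{proof}
Otherwise $\ell^j:A_{n-k-j}\to A_{n-k}$ is not surjective. So some string with $s\ge n-k-j+1$ passes through $n-k$. Proposition~\ref{ineq} gives $2^{\,n-k-j+1}\le h_{n-k}=\binom nk$, a contradiction.
\end{proof}

Now write $n=m+r$ with $m\ge1$ and $r\geq 0$, and let $S_m\subset S_n$ be the subgroup fixing $m+1,\dots,n$. We consider regular sequences of quadrics such that
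\begin{equation}\label{sym}
f_i(x_{\sigma(1)},\dots,x_{\sigma(n)})=f_{\sigma(i)}(x_1,\dots,x_n)\qquad(1\le i\le n,\ \sigma\in S_m).
\end{equation}
For $r=0$ this is the hypothesis of \cite{HWW}. For $r=n-1$ it is no condition at all.

\begin{theorem}\label{main2}
Let $A=R/(f_1,\dots,f_n)$ be a quadratic complete intersection satisfying \eqref{sym}.
\begin{enumerate}
\item[(1)] We have $\delta(A)\le r\log_2(3/2)$. Thus for general $\ell$ the map $\ell^{j-i}:A_i\to A_j$ has maximal rank whenever $|i+j-n|\ge\lfloor r\log_2(3/2)\rfloor$.
\item[(2)] If $r\le3$, then $A$ has the SLP.
\item[(3)] If $r=4$, then $A$ has the WLP.
\end{enumerate}
\end{theorem}

We shall reduce the theorem to the following lemma, in which no group appears.

\begin{lemma}\label{aux}
Let $B$ be a complete intersection of type $(2,\dots,2,d)$ in $r+1$ variables, where $d\ge1$. Let $c=r+d-1$ be its socle degree.
\begin{enumerate}
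\item[(1)] $\delta(B)\le r\log_2(3/2)$.
\item[(2)] If $r\le3$, then $\delta(B)=0$.
\item[(3)] If $r=4$, then every string of a general linear form has $s\le c/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first $r$ equations define a Cohen--Macaulay ring of dimension one. Choose a general $\ell$ that is a nonzerodivisor on this ring. Then $B/\ell B$ is a quotient of a quadratic complete intersection in $r$ variables. By Proposition~\ref{ineq}, every string of type $[s,t]$ satisfies
\begin{equation}\label{st}
s\le r,\qquad 2^s\le h_t,\qquad\text{where } h_t=\dim B_t=\sum_{i=t-d+1}^{t}\binom ri .
\end{equation}

(1) We have $h_t\le2^{\,d-1-t}\sum_i\binom ri2^i=2^{\,d-1-t}3^r$. Hence $2^{\,s+t-c}\le(3/2)^r$.

(2) Suppose that $s+t>c$, and put $k=c-t$. Then $0\le k<s\le3$ and $2^{k+1}\le h_t=h_k$. Since $h_0=1$ and $h_2\le1+3+3=7$, we must have $k=1$. So $t=c-1$ and $s\ge2$, which means that $\ell^{c-2}:B_1\to B_{c-1}$ is not surjective. This contradicts FACTS~\ref{facts}\,(\ref{GN}).

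(3) If $d\le2$, then $B$ is a quadratic complete intersection in four or five variables. It has the SLP by (2) or by FACTS~\ref{facts}\,(\ref{five}), and the claim follows. If $d\ge3$, then $c\ge6$. A string with $s>c/2$ must then have $s=4$, and $c\le7$. Thus $c-t\le3$, and \eqref{st} gives $16\le h_{c-t}\le1+4+6+4=15$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We use induction on $n$. If $m=1$, then Lemma~\ref{aux} applies to $A$ itself, with $d=2$. Assume that $m\ge2$. Put $e_1=x_1+\dots+x_m$. Let $V$ be the span of $e_1,x_{m+1},\dots,x_n$, and let $R'=K[V]$, a polynomial ring in $r+1$ variables.

\emph{Normal form of the equations.} The invariants of the stabilizer of $1$ in $S_m$ are generated by $x_1$ and the invariants of $S_m$. So \eqref{sym} gives
\[f_i=ax_i^2+\mu x_i+g\qquad(1\le i\le m)\]
with $a\in K$, $\mu\in V$ and $g$ invariant under $S_m$. If $m\ge3$, then $a\ne0$, since otherwise $f_1-f_2$ and $f_1-f_3$ would both be divisible by $\mu$. If $m=2$, then $x_1^2-e_1x_1$ is invariant, so $a$ can be chosen freely. Thus we may take $a=1$.

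Put $w_i=x_i+\mu/2$ for $i\le m$, and $y=w_1+\dots+w_m\in V$. Then $f_i-f_j=w_i^2-w_j^2$. The defining ideal of $A$ is generated by these differences and by the invariant quadrics $g_0=f_1+\dots+f_m$ and $g_k=f_{m+k}$ for $1\le k\le r$. We can write
\[g_k=G_k+\frac{c_k}m\sum_{i=1}^mw_i^2\qquad(G_k\in R'_2,\ c_k\in K,\ 0\le k\le r).\]

\emph{Decomposition of $A$.} The $w_i$ may be linearly dependent, so we introduce indeterminates $W_1,\dots,W_m$ and put $Y=\sum W_i$. The ring $K[W]$ is a polynomial ring over $K[Y]$ in the differences $W_i-W_m$, and $R$ is a polynomial ring over $R'$ in the differences $w_i-w_m=x_i-x_m$. Hence $W_i\mapsto w_i$ gives an isomorphism $K[W]\otimes_{K[Y]}R'\cong R$, where $Y$ acts on $R'$ as $y$. Let
\[\Gamma=K[W]/(W_i^2-W_j^2)=K[P,W]/(W_1^2-P,\dots,W_m^2-P),\qquad\deg P=2.\]
Then $A$ is the quotient of $\Gamma\otimes_{K[Y]}R'$ by the elements $G_k+c_kP$.

The ring $\Gamma$ is free over $K[P]$ on the squarefree monomials in the $W_i$. Multiplication by $Y$ is $\mathsf U+P\mathsf D$, where $\mathsf U$ and $\mathsf D$ are the usual up and down operators on the span of these monomials. These operators generate an action of $\mathfrak{sl}_2$. Its irreducible summands occupy the degrees $j,\dots,m-j$ for $0\le j\le m/2$, and occur with multiplicity $b_j=\binom mj-\binom m{j-1}$.

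Let $M$ be such a summand, with lowest vector $v$. Then $K[P]\otimes M$ is a $K[Y,P]$-submodule of $\Gamma$. Since $Y^iv\equiv\mathsf U^iv$ modulo $P$, it has the $K[P]$-basis $v,Yv,\dots,Y^{m-2j}v$. It is therefore isomorphic to $K[Y,P]/(\phi_j)$ shifted by $j$, where $\phi_j$ is homogeneous of degree $m-2j+1$. We obtain an isomorphism of graded $R'$-modules
\begin{gather*}
A\cong\bigoplus_{0\le j\le m/2}B^{(j)}(-j)^{\oplus b_j},\\
B^{(j)}=R'[P]/\bigl(\phi_j(y,P),\,G_0+c_0P,\dots,G_r+c_rP\bigr).
\end{gather*}
In particular each $B^{(j)}$ is Artinian.

\emph{Case 1: some $c_k$ is nonzero.} We can eliminate $P$. Then $B^{(j)}$ is an Artinian quotient of $R'$ by $r$ quadrics and one form of degree $m-2j+1$. So it is a complete intersection as in Lemma~\ref{aux}, of socle degree $n-2j$. Choose $\ell\in V$ general for every $B^{(j)}$. The strings of $\ell$ in $A$ have the types $[s+j,t+j]$, where $[s,t]$ is the type of a string in $B^{(j)}$. Hence $\delta(A,\ell)=\max_j\delta(B^{(j)})$. Moreover $s\le(n-2j)/2$ implies $s+j\le n/2$. All three assertions now follow from Lemmas~\ref{aux} and~\ref{defect}.

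\emph{Case 2: all $c_k$ are zero.} As in \cite{HWW}, we pass to a base and a fiber. The algebra $B=R'/(G_0,\dots,G_r)$ is a quadratic complete intersection in $r+1$ variables. Put $u_i=x_i-e_1/m$, so that $w_i=u_i+y/m$ and $u_m=-(u_1+\dots+u_{m-1})$. The algebra
\[B'=A/VA=K[u_1,\dots,u_{m-1}]/(u_i^2-u_m^2\mid i<m)\]
is Artinian. It is thus a quadratic complete intersection whose generators are permuted by $S_{m-1}$, and $\delta(B')=0$ by induction. For $\tau\in K$ let
\[A(\tau)=R/\bigl(G_0,\dots,G_r,\ u_i^2-u_m^2+\tau y(u_i-u_m)\mid i<m\bigr).\]
Then $A=A(2/m)$. Rescaling $V$ shows that $A(\tau)\cong A$ for all $\tau\ne0$, while $A(0)=B\otimes B'$. The family has constant Hilbert function, so condition (b) of Lemma~\ref{defect} is open in $\tau$. Therefore
\[\delta(A)\le\delta(B\otimes B')=\delta(B).\]
Assertions (1) and (2) follow from Lemma~\ref{aux}. If $r=4$, then $\delta(B)=0$ by FACTS~\ref{facts}\,(\ref{five}), which gives (3).
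\end{proof}

\begin{remark}
For $r=3$ and $m\ge3$ the sequences satisfying \eqref{sym} depend on $49$ parameters: $16$ for $f_1$, and $11$ for each of the three invariant quadrics. In Case~1 the Lefschetz element lies in $V$. For $r=0$, Case~2 implies that $e_1^2=0$ in $A$. So we also recover the statement of \cite{HWW} that $e_1$ is a strong Lefschetz element whenever $e_1^2\ne0$.
\end{remark}

\section{Some consequences}
\begin{corollary}\label{numbers}
Let $A$ be a quadratic complete intersection in $n$ variables, and let $\ell$ be general.
\begin{enumerate}
\item[(1)] $\ell:A_k\to A_{k+1}$ is injective for $k\le0.227\,n$.
\item[(2)] $\ell:A_2\to A_3$ is injective if $n\ge6$. If $n=6$, then $A$ has the WLP.
\item[(3)] $\ell^j$ is injective on $A_1$ for $j\le n-1-\lfloor\log_2n\rfloor$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{main1}. Let $H$ be the binary entropy function, so that $\binom nk\le2^{nH(k/n)}$. The function $H(x)+x$ increases on $[0,1/2]$, and $H(0.227)=0.7727\ldots<0.773$. This proves (1). For $n\ge6$ we have $\binom nk<2^{n-k}$ for $k=0,1,2$. When $n=6$, the remaining maps are surjective by duality. This proves (2). Part (3) is the case $k=1$.
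\end{proof}

Let $X\subset\mathbb P^N_{\mathbb C}$ be a smooth hypersurface of degree $d\ge3$, with $N\ge4$, and let $A$ be its Jacobian ring. Beauville asked whether the hyperplane sections of $X$ always have maximal variation. He showed that this holds if and only if $\ell:A_{d-1}\to A_d$ is injective for general $\ell$; see \cite[\S1]{BMMN}. The answer is positive for $d\ge4$ by \cite{BMMN}, and for cubic threefolds by \cite{AR}. The Jacobian ring of a smooth cubic is a quadratic complete intersection, so Corollary~\ref{numbers}\,(2) settles the remaining cases.

\begin{corollary}
The hyperplane sections of every smooth cubic hypersurface in $\mathbb P^N_{\mathbb C}$, $N\ge5$, have maximal variation.
\end{corollary}

We turn to arbitrary degrees. For $j\ge1$ put $\rho_j=\max_i(h_i+\dots+h_{i+j-1})$. Thus $\rho_1$ is the Sperner number of $A$. Every linear form satisfies $\dim A/\ell^jA\ge\rho_j$, and the SLP predicts equality for general $\ell$.

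\begin{theorem}\label{main3}
Let $A$ be any complete intersection of type $(d_1,\dots,d_n)$, and let $\ell$ be general.
\begin{enumerate}
\item[(1)] $\dim A/\ell^jA\le2\rho_j$ for every $j\ge1$.
\item[(2)] For $k\le c/2$, the kernel of $\ell:A_k\to A_{k+1}$ has dimension at most $2h_k^2/\dim A$.
\item[(3)] If $d=\min d_i\ge2$, then $\ell:A_k\to A_{k+1}$ is injective for
\[k\le n\cdot\max\bigl\{0.11,\ \sqrt d/\mathrm e-1\bigr\}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) First let $j=1$, so that $\dim A/\ell A$ is the number of strings. With $J^{(q)}$ as in Proposition~\ref{ideals}, put $\beta(p,q)=\dim J^{(q)}_p/h_p$ for $0\le p\le c$, and $\beta(p,q)=1$ for $p>c$. This function is nondecreasing in $q$ by definition, and in $p$ by Proposition~\ref{quot}\,(1). A string of type $[s,t]$ contains exactly one vector whose degree $p$ satisfies $s+t-p\in\{p,p+1\}$. Hence
\begin{align*}
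\dim A/\ell A&=\sum_{p=0}^ch_p\bigl(\beta(p,p+1)-\beta(p,p-1)\bigr)\\
&\le\rho_1\sum_{p=0}^c\bigl(\beta(p+2,p+1)-\beta(p,p-1)\bigr)\le2\rho_1,
\end{align*}
because the last sum telescopes. For larger $j$, apply this to the complete intersection $A'=A[z]/(z^j)$. Its Sperner number is $\rho_j$, and $A'/(\ell+az)\cong A/\ell^jA$ for $a\ne0$.

(2) Let $\kappa$ be the dimension of the kernel. By duality, $\kappa$ strings start in degree $c-k$. So the algebra $Q=Q^{(c-k)}$ has $\dim Q_{c-k}=\kappa$. By Proposition~\ref{quot}\,(1), $\dim Q_i\ge\kappa h_i/h_k$ for $i\le c-k$. Summing over $i$, we get
\[h_k=\dim Q\ge\frac\kappa{h_k}\sum_{i\le c-k}h_i\ge\frac{\kappa\dim A}{2h_k}.\]

(3) In the stated range $k\le c/2$, and we may assume $k\ge1$. Suppose that $\ell$ has a kernel on $A_k$. Then so does every linear form. Taking tensor products of kernel vectors, we see that every linear form of $A^{\otimes N}$ has a kernel in degree $Nk$. For $T>0$ put
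\[\theta=T^{-2k}\prod_{i=1}^n\frac{(1+T+\dots+T^{d_i-1})^2}{d_i}.\]
The Hilbert function of $A^{\otimes N}$ in degree $Nk$ is at most $T^{-Nk}$ times its Hilbert series evaluated at $T$. So (2) gives $1\le2\theta^N$ for all $N$, and hence $\theta\ge1$.

For $T=1/8$, a factor of the product equals $81/128$ if $d_i=2$, and is less than $(8/7)^2/3<81/128$ otherwise. Thus $\theta\le64^k(81/128)^n$, which is less than $1$ for $k\le0.11\,n$. For $T=k/(n+k)$ we have
\[\theta<d^{-n}\,T^{-2k}(1-T)^{-2n}<d^{-n}\bigl(\mathrm e(1+k/n)\bigr)^{2n},\]
which is at most $1$ for $k\le n(\sqrt d/\mathrm e-1)$. In both cases we have a contradiction.
\end{proof}

Part (3) goes beyond the range of \cite{BMMN} once $n$ exceeds a constant multiple of $\sqrt d$. For quadrics, part (2) shows that in \emph{every} degree the rank of $\ell$ is at least $1-O(n^{-1/2})$ times the maximal rank.

\begin{remark}
If one grants the theorem of \cite{OAI}, the proof of Theorem~\ref{main1} applies to every type with all $d_i\ge2$. It shows that $\ell^j$ is injective on $A_k$ whenever $c-k-j+1\ge0$ and every monomial of that degree outside $(x_1^{d_1},\dots,x_n^{d_n})$ has more than $h_k$ monomial divisors.
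\end{remark}

\begin{remark}\label{gap}
Since $\delta(A^{\otimes N})=N\delta(A)$, a single quadratic counterexample would produce defects growing linearly with the number of variables. So the SLP for all quadratic complete intersections is equivalent to a uniform bound $\delta(A)=o(n)$. In the same way, the WLP for all of them is equivalent to Corollary~\ref{numbers}\,(1) with $0.227\,n$ replaced by $n/2-o(n)$. We have not been able to reach either statement.
\end{remark}

\section{Appendix}
Here we prove Proposition~\ref{quot}. Let $A=R/I$, where $I=(f_1,\dots,f_n)$ is a complete intersection of type $(d_1,\dots,d_n)$. Unadorned tensor products are over $K$.

\begin{lemma}\label{basis}
Let $F\supset K$ be a field and $E$ a nonzero finite dimensional $F$-algebra. Suppose that $L_1,\dots,L_n\in E\otimes R_1$ commute with each other, and that the powers $L_j^{d_j}$ lie in $F\otimes R$ and generate $F\otimes I$. Then the monomials $L_1^{a_1}\cdots L_n^{a_n}$ with $0\le a_j<d_j$ form a basis of $E\otimes A$ as a left $E$-module.
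\end{lemma}

\begin{proof}
Make $M=E\otimes R$ a graded module over $F[t_1,\dots,t_n]$ by letting $t_j$ act as right multiplication by $L_j$. Since $M$ is free over $F\otimes R$, the sequence $t_1^{d_1},\dots,t_n^{d_n}$ is $M$-regular. The quotient by this sequence is $E\otimes A$, which is finite dimensional. So $M$ is finitely generated of depth $n$, and hence free. Its Hilbert series is $(\dim_FE)/(1-T)^n$, so it is freely generated by an $F$-basis of $M_0=E$. Now reduce modulo the $t_j^{d_j}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{quot}\,(1)]
We use the classical linearization of forms by generalized Clifford algebras \cite{Ch,HUB}. A form $f$ of degree $d$ can be written as $\sum_b\mu_b^d$ with linear forms $\mu_b$. Let $\zeta$ be a primitive $d$-th root of unity. Consider the $K$-algebra with generators $\gamma_b$ and relations $\gamma_b^d=1$ and $\gamma_b\gamma_a=\zeta\gamma_a\gamma_b$ for $a<b$. It is a twisted group algebra of a finite abelian group, so it is nonzero and finite dimensional. The $q$-binomial theorem gives $(\sum\gamma_b\mu_b)^d=f$.

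Do this for each $f_j$, and let $E$ be the tensor product of the $n$ algebras obtained. We get commuting linear forms $L_j$ with $L_j^{d_j}=f_j$. By Lemma~\ref{basis}, $E\otimes A$ is a free module over $K[t_1,\dots,t_n]/(t_1^{d_1},\dots,t_n^{d_n})$ on $\dim E$ generators of degree zero. The subspace $E\otimes J$ is a graded submodule. Its initial submodule has the same Hilbert function and is a direct sum of $\dim E$ monomial ideals. Thus the Hilbert function of $J$ is an average of Hilbert functions of monomial ideals, and FACTS~\ref{facts}\,(\ref{NM}) applies.
\end{proof}

For the second part we need $E$ to be a division algebra. That the Clifford algebras below are domains is known (see \cite{AL}); we include the short argument.

\begin{lemma}\label{division}
If $A$ is quadratic, then the hypotheses of Lemma~\ref{basis} can be satisfied with $E$ a division algebra.
\end{lemma}

\begin{proof}
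Let $Z=K[\lambda_1,\dots,\lambda_n]$. Let $C$ be the Clifford algebra over $Z$ with generators $\gamma_1,\dots,\gamma_n$ and with the relations obtained by comparing coefficients in
\[\Bigl(\sum_a\gamma_ax_a\Bigr)^2=\sum_i\lambda_if_i.\]
It is free of rank $2^n$ over $Z$. With $\deg\gamma_a=1$ and $\deg\lambda_i=2$, its Hilbert series is $(1+T)^n/(1-T^2)^n=(1-T)^{-n}$.

The quadratic dual $A^!$ is generated by elements $\gamma_a$ subject to the condition that $(\sum\gamma_ax_a)^2=0$ in $A^!\otimes A$. So there is a homomorphism $A^!\to C$. It is onto, because the linear independence of the $f_i$ allows us to express each $\lambda_i$ in the $\gamma_a$. A quadratic complete intersection is Koszul \cite[Chapter~2]{PP}. Hence $A^!$ has Hilbert series $(1-T)^{-n}$, and $K$ has a finite free resolution over $A^!$ on either side, namely the Koszul complex. Comparing Hilbert series, we find $C\cong A^!$.

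Put $\widetilde C=C^{\otimes n}$ and $\widetilde Z=Z^{\otimes n}$. Then $\widetilde C$ is connected graded and free of rank $N=2^{n^2}$ over the central subring $\widetilde Z$. In particular it is Noetherian. By tensoring the Koszul complexes we see that $K$ has a finite free resolution over $\widetilde C$. Consequently every finitely generated graded left $\widetilde C$-module has a finite resolution by finitely generated free modules, and so its rank over $\widetilde Z$ is a multiple of $N$.

Let $a\in\widetilde C$ be nonzero and homogeneous. The left ideal $\widetilde Ca$ is nonzero and torsion-free over $\widetilde Z$, so its rank is $N$. The kernel of right multiplication by $a$ therefore has rank zero, and it vanishes. Looking at terms of highest degree, we conclude that $\widetilde C$ is a domain.

Let $F$ be the fraction field of $\widetilde Z$, and let $E=F\otimes_{\widetilde Z}\widetilde C$. This is a finite dimensional domain over $F$, hence a division algebra. Put $L_j=\sum_a\gamma_a^{(j)}x_a$, where the superscript indicates the $j$-th tensor factor. The $L_j$ commute, and $L_j^2=\sum_i\lambda_i^{(j)}f_i$. The matrix $(\lambda_i^{(j)})$ is invertible over $F$, so these squares generate $F\otimes I$.
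\end{proof}

\begin{proof}[Proof of Proposition~\ref{quot}\,(2)]
Take $E$ and $L_1,\dots,L_n$ as in Lemma~\ref{division}, and write $L_S=\prod_{j\in S}L_j$. In $E\otimes Q$ we have $L_j^2=0$. Since $Q_s\ne0$, Lemma~\ref{basis} provides a set $S$ of size $s$ with $L_S\ne0$ in $E\otimes Q$.

Suppose that $\sum_{U\subset S}a_UL_U=0$ is a nontrivial relation with $a_U\in E$. Choose $U$ minimal under inclusion with $a_U\ne0$, and multiply on the right by $L_{S\setminus U}$. This gives $a_UL_S=0$, which is impossible because $a_U$ is invertible. So the $2^s$ elements $L_U$ are linearly independent over $E$, and $\dim_KQ=\dim_E(E\otimes Q)\ge2^s$.
\end{proof}

\end{document}
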